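\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\reg}{{\rm reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities and the slope spectral sequence]{Singular threefolds,
quasi-Frobenius splitting and the slope spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

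\maketitle

\tableofcontents

\section{Introduction}
Joshi proved that smooth projective $F$-split threefolds are Hodge-Witt
(see \cite[Corollary~6.2]{joshi}), and Nakkajima extended this to smooth
quasi-$F$-split threefolds (see \cite{nakkajima}). In this paper we remove
the smoothness hypothesis. Let $X$ be any proper quasi-$F$-split threefold,
with arbitrary singularities and in any positive characteristic. We show
that \emph{every smooth projective threefold which is birational to $X$, or
which is the image of $X$ under a separable rational map, is Hodge-Witt}
(see Theorem~\ref{main}). The statement contains the two theorems just
quoted, as well as Joshi's theorem on separably unirational threefolds. It
also implies that the exceptional divisors of a resolution of a normal $X$
are Hodge-Witt (see Theorem~\ref{exceptional}).

By Joshi's criterion \cite[Theorem~6.1]{joshi}, what has to be proved is
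that the Witt vector cohomology of the smooth threefold is of finite type.
For a resolution of a variety with rational singularities this is immediate
from \cite{nakkajima}. But quasi-$F$-split singularities need not be
rational. Even for $F$-pure threefolds, Grauert-Riemenschneider vanishing
can fail in small characteristic; for $p>5$ it is a recent theorem of
Kawakami (see \cite{kawakami} for both facts). We avoid all analysis of the
singularities in codimension three. We lift the quasi-splitting to the
minimal resolution in codimension two, which is not proper, and we show
that only a finite amount of the relevant cohomology is lost on passing to
this open variety. The argument works in every dimension (see
Theorem~\ref{finite-type}), and it bears on the following question.

\begin{question}\label{question}
Let $Y$ be a smooth projective variety of dimension $n$ which is birational
to a proper quasi-$F$-split variety. Is $H^j(Y,W\O_Y)$ of finite type over
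$W$ for every $j$?
\end{question}

We prove that the answer is yes for $j\le 2$ and for $j=n$, which settles
the question for threefolds. We have not been able to decide it for
$3\le j\le n-1$.

Joshi and Rajan found an $F$-split fourfold which is not Hodge-Witt (see
\cite{joshi-rajan}). Its only non-zero differential lies in the row $H^3$.
One may therefore hope that the rows $H^2$ and $H^n$, which are the only
ones that matter for threefolds, are of finite type for all smooth
quasi-$F$-split varieties. This is false. For every $p$ we construct a
counterexample of dimension $p^2$ (see Theorem~\ref{example}). With its help
we determine, in each dimension, exactly which differentials of the first
page of the slope spectral sequence vanish for all smooth projective
quasi-$F$-split varieties in all characteristics (see Theorem~\ref{sharp}).

Several ideas below are borrowed. Proposition~\ref{open-finite} adapts
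Nakkajima's dimension count, in the form given in
\cite[Theorem~2.7]{yobuko23}, to varieties which are not proper. Separable
pull-back of Witt forms of top degree was used in a related way by Baudin
\cite{baudin}. The example combines inseparable covers, as in
\cite{kollar95}, with a quotient construction in the manner of Igusa. Its
quasi-splitting is an explicit instance of the Fedder type criterion of
Kawakami, Takamatsu and Yoshikawa \cite{kty}.

We fix an algebraically closed field $k$ of characteristic $p>0$ and put
$W=W(k)$. Varieties are integral and separated. An open subset is \emph{big}
if its complement has codimension at least two. We write $h^j$ for
$\dim_kH^j$.

\section{Quasi-Frobenius split varieties}
Let $X$ be a variety. For $m\ge1$ put
$$B_m=F_*W_m\O_X/F(W_m\O_X),\qquad Q_m=F_*W_m\O_X/p .$$
These are coherent $\O_X$-modules, on which $a\in\O_X$ acts by
multiplication by $[a]^p$. With $B_0=0$ there are exact sequences
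\begin{gather}
0\to\O_X\to Q_m\to B_m\to0,\label{seq1}\\
0\to F_*B_{m-1}\xrightarrow{V}Q_m\to F_*\O_X\to0.\label{seq2}
\end{gather}
Following Yobuko \cite{yobuko19}, $X$ is called \emph{$h$-quasi-$F$-split}
if \eqref{seq1} splits for $m=h$, and \emph{quasi-$F$-split} if this happens
for some $h$. A splitting is the same as an additive map
$\tau:W_h\O_X\to\O_X$ such that
$$\tau(1)=1,\qquad \tau([a]^pw)=a\tau(w).$$
We call $\tau$ a quasi-splitting. For $h=1$ it is a Frobenius splitting.

We shall use two permanence properties. First, if $g:X\to X'$ is finite and
$\O_{X'}\to g_*\O_X$ splits, then a quasi-splitting of $X$ gives one of $X'$
by composition. Secondly, the product of an $h$-quasi-$F$-split variety and
an $F$-split variety is $h$-quasi-$F$-split (see \cite[\S4]{yobuko23}). The
next lemma is proved by the usual conductor argument for Frobenius
splittings.

\begin{lemma}\label{normal}
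The normalization of a quasi-$F$-split variety is quasi-$F$-split.
\end{lemma}

\begin{proof}
By localization, $\tau$ extends to the function field. Let $A$ be the ring
of an affine open subset, $A'$ its normalization and $\mathfrak c\neq0$ the
conductor. Suppose that all the components of $w$ lie in $\mathfrak c$. For
$b\in A'$ we have $b\tau(w)=\tau([b]^pw)\in A$, so $\tau(w)\in\mathfrak c$.
Now let $w\in W_h(A')$ be arbitrary. For $c\in\mathfrak c$ we get
$c\tau(w)=\tau([c]^pw)\in\mathfrak c$. Hence $\tau(w)$ is integral over $A$.
\end{proof}

\section{Dominoes and exact forms}
Let $Y$ be a smooth projective variety of dimension $n$. It is
\emph{Hodge-Witt} if all the terms $H^j(Y,W\Omega^i_Y)$ of the slope
spectral sequence are of finite type over $W$. Let $T^{i,j}=T^{i,j}(Y)$ be
the dimension of the domino attached to
$$d:H^j(Y,W\Omega^i_Y)\to H^j(Y,W\Omega^{i+1}_Y).$$
We recall the following from \cite[I.2, II.2, II.3]{illusie-raynaud}. The
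differential $d$ is zero if and only if $T^{i,j}=0$, and this is always so
for $j\le1$. The module $M=H^j(Y,W\Omega^i_Y)$ has submodules
$F^\infty B\subset V^{-\infty}Z\subset M$, stable under $F$ and $V$, with
these properties:
\begin{itemize}
\item $V^{-\infty}Z/F^\infty B$ is of finite type over $W$;
\item $M/V^{-\infty}Z$ is a successive extension of $T^{i,j}$ copies of
$k[[V]]$, on which $F=0$;
\item $F^\infty B$ is a successive extension of $T^{i-1,j}$ modules
$\prod_{s\ge t}k\,dV^s$, on which $F$ is onto with one dimensional kernel.
\end{itemize}
So $M$ is of finite type if and only if $T^{i,j}=T^{i-1,j}=0$. By the snake
lemma,
\begin{equation}\label{Ftest}
T^{i,j}=0\iff \ker(F|M)\text{ has finite length}
\iff M/FM\text{ has finite length}.
\end{equation}
Ekedahl's duality \cite{ekedahl84} says that
\begin{equation}\label{duality}
T^{i,j}=T^{n-i-2,\,n-j+2}.
\end{equation}
In particular $T^{i,j}=0$ outside the rectangle $0\le i\le n-2$,
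$2\le j\le n$.

On a smooth variety, let $B_m\Omega^i\subset F^m_*\Omega^i$ be the sheaf of
forms $\alpha$ such that $\alpha,C\alpha,\dots,C^{m-1}\alpha$ are closed and
$C^m\alpha=0$. Here $C$ is the Cartier operator. Both $B_m\Omega^i$ and
$$G^i_m=F^m_*\Omega^i/B_m\Omega^i$$
are vector bundles (see \cite[0.2.2]{illusie}). Serre's map $F^{m-1}d$
identifies $B_m$ with $B_m\Omega^1$, and it turns the restriction of Witt
vectors into $C$ (see \cite[I.3.11]{illusie}). By \cite[II.2.2]{illusie},
\begin{equation}\label{limit}
H^j(Y,W\Omega^i_Y/F)=\varprojlim_{C}H^j(Y,B_m\Omega^{i+1}_Y).
\end{equation}

\begin{lemma}\label{test}
For $i\ge0$ the following are equivalent.
\begin{enumerate}
\item $T^{i,2}(Y)=0$.
\item $\varprojlim H^1(Y,B_m\Omega^{i+1})$ is finite dimensional.
\item $h^0(Y,G^{i+1}_m)$ is bounded as $m$ varies.
\end{enumerate}
Moreover, if $h^n(Y,B_m)$ is bounded then $T^{0,n}(Y)=0$.
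\end{lemma}

\begin{proof}
Put $N^j=\varprojlim H^j(Y,B_m\Omega^{i+1})$. As $F$ is injective on
$W\Omega^i$, \eqref{limit} shows that $N^1$ is an extension of the kernel of
$F$ on $H^2(Y,W\Omega^i)$ by $H^1(Y,W\Omega^i)/F$. The latter has finite
length. So (1) and (2) are equivalent by \eqref{Ftest}. In the same way
$H^n(Y,W\O)/F=\varprojlim H^n(Y,B_m)$, which gives the last assertion.

The numbers $h^0(G^{i+1}_m)$ and $h^1(B_m\Omega^{i+1})$ differ by at most
$h^0(\Omega^{i+1})+h^1(\Omega^{i+1})$. So (3) says that
$h^1(B_m\Omega^{i+1})$ is bounded, and this implies (2). For the converse,
take the cohomology of
$$0\to B_l\Omega^{i+1}\to B_{l+m}\Omega^{i+1}\xrightarrow{C^l}
B_m\Omega^{i+1}\to0$$
and pass to the limit over $l$. All the spaces are finite dimensional, so we
get exact sequences
$$N^j\xrightarrow{\iota^m}N^j\to H^j(Y,B_m\Omega^{i+1})\to
N^{j+1}\xrightarrow{\iota^m}N^{j+1},$$
where $\iota$ is the semilinear map induced by the inclusions
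$B_l\Omega^{i+1}\subset B_{l+1}\Omega^{i+1}$. Thus $N^2$ is $\iota$-adically
complete and $N^2/\iota N^2$ is finite dimensional. It follows that $N^2$ is
finitely generated over the twisted power series ring $k[[\iota]]$, and its
$\iota$-power torsion has finite dimension, say $c$. Hence
$h^1(B_m\Omega^{i+1})\le\dim N^1+c$.
\end{proof}

\begin{lemma}\label{separable}
Let $K\subset L$ be a separable extension of function fields over $k$. Then
$\Omega^i_K/B_m\Omega^i_K\to\Omega^i_L/B_m\Omega^i_L$ is injective.
\end{lemma}

\begin{proof}
The map $\Omega^\bullet_K\to\Omega^\bullet_L$ is injective and commutes with
$d$ and $C$.
\end{proof}

\section{A finiteness result for open varieties}
In the next proposition the individual groups $H^j(X,B_m)$ may be infinite
dimensional. This is why we count dimensions in the limit.

\begin{proposition}\label{open-finite}
Let $X$ be an $h$-quasi-$F$-split variety, not necessarily proper. Suppose
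that $g=h^j(X,\O_X)$ is finite and that $H^{j-1}(X,B_m)$ is finite
dimensional for all $m$. Then
$$\dim\varprojlim H^j(X,B_m)\le(h-1)g.$$
\end{proposition}

\begin{proof}
Put $B=\varprojlim B_m$ and $Q=\varprojlim Q_m$. These are limits of
coherent sheaves along surjective maps. Hence they have no higher cohomology
on affine open sets, and \eqref{seq1} and \eqref{seq2} remain exact in the
limit. By the hypothesis on $H^{j-1}$ and the Mittag-Leffler condition,
$N=H^j(X,B)$ is equal to $\varprojlim H^j(X,B_m)$. As $V^mB$ maps to zero in
$B_m$, we have $\bigcap_mV^mN=0$.

Let $M=H^j(X,Q)$. A quasi-splitting $\tau:Q\to Q_h\to\O_X$ and the
projection $\pr:Q\to B$ give a bijection
$$(\tau,\pr):M\to H^j(X,\O_X)\oplus N .$$
By \eqref{seq2}, the Verschiebung gives a map $v:N\to M$ with
$\dim M/vN\le g$ and $\pr\circ v=V$. All these maps are semilinear for
automorphisms of $k$. It follows that $\dim N/VN\le g$, and so
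$d_m=\dim N/V^mN$ is at most $mg$.

The subspace $L=\{y\in M:\tau(y)=0,\ \pr(y)\in V^hN\}$ has codimension
$g+d_h$. Since $V^h=0$ on $W_h\O_X$, we have $v(V^{h-1}N)\subset L$.
Therefore
$$g+d_h=\dim M/L\le\dim M/vN+\dim N/V^{h-1}N\le g+d_{h-1}.$$
So $V^{h-1}N=V^hN$. This space is then equal to $V^mN$ for all $m\ge h$,
and so it is zero. Hence $\dim N=d_{h-1}\le(h-1)g$.
\end{proof}

For proper $X$ we recover the following special case of Nakkajima's theorem.

\begin{corollary}\label{top}
If $X$ is proper and quasi-$F$-split of dimension $n$, then $h^n(X,B_m)$ is
bounded.
\end{corollary}

\begin{proof}
The maps $H^n(X,B_{m+1})\to H^n(X,B_m)$ are onto. Apply
Proposition~\ref{open-finite} with $j=n$.
\end{proof}

\section{Resolution in codimension two}
We need the following facts about a normal excellent local domain $A$ of
dimension two (see \cite{lipman} and \cite[2.25, 10.1, 10.4]{kollar13}).
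There is a minimal resolution $S\to\operatorname{Spec}A$. The intersection
form on its exceptional curves is negative definite, $\omega_S$ has
non-negative degree on each of them, and $H^1(S,\omega_S)=0$.

\begin{proposition}\label{codim2}
Let $X$ be a normal proper quasi-$F$-split variety of dimension $n\ge2$.
There are an open set $U\subset X$, whose complement has codimension at
least three, and a proper birational morphism $\pi:\tU\to U$ with $\tU$
smooth, such that:
\begin{enumerate}
\item $\tU$ is quasi-$F$-split;
\item $h^0(\tU,\mathcal G)$ is finite for every vector bundle $\mathcal G$;
\item $h^1(\tU,\O)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
There are finitely many singular points $\eta\in X$ of codimension two.
Spread out the minimal resolution of each $\O_{X,\eta}$ over a neighbourhood
$U_\eta$ of $\eta$. We take $U_\eta$ so small that the following hold. It
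meets the singular locus only in the closure of $\eta$. The resolution is
smooth, and is an isomorphism off this closure. Every exceptional divisor
dominates this closure. The higher direct images of the canonical sheaf
vanish. Gluing these resolutions to $X_\reg$ gives $\pi:\tU\to U$, where
$U=X_\reg\cup\bigcup U_\eta$.

(1) A quasi-splitting $\tau$ of $X$ is a section of the vector bundle
$Q_h^\vee$ over $X_\reg\subset\tU$. It is enough to show that $\tau$ has no
pole along an exceptional divisor. Let $S$ be the minimal resolution of
$\O_{X,\eta}$ and $E$ its exceptional locus. We shall prove that
$H^1_E(S,Q_h^\vee)=0$, which is sufficient.

Let $\mathcal L$ be a line bundle on $S$ of degree $\le0$ on every
exceptional curve. We claim that $H^1_E(S,\mathcal L)=0$. This group is the
direct limit of the $H^0(D,\mathcal L(D)|_D)$ over the effective exceptional
divisors $D$. If $D\ne0$, it has a component $\Gamma$ with
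$D\cdot\Gamma<0$. Then $\mathcal L(D)|_\Gamma$ has no sections, so
$$H^0(D,\mathcal L(D)|_D)=H^0(D-\Gamma,\mathcal L(D-\Gamma)|_{D-\Gamma}).$$
The claim follows by induction on $D$.

By duality for Frobenius, $(F^l_*\O)^\vee=F^l_*(\omega^{1-p^l})$. So the
claim gives $H^1_E(S,(F^l_*\O)^\vee)=0$ for all $l$. The vanishing of
$H^1_E$ is inherited by sub-bundles, because a vector bundle has
$H^0_E=0$. It is also inherited by extensions. Now \eqref{seq2} shows that
$Q_h$ is a successive extension of $F_*\O$ and the bundles $F^l_*B_1$,
$1\le l<h$. The dual of $F^l_*B_1$ is a sub-bundle of
$(F^{l+1}_*\O)^\vee$. This proves (1).

(2) Sections of $\mathcal G$ restrict injectively to $X_\reg$, and the
direct image of $\mathcal G|_{X_\reg}$ on $X$ is coherent.

(3) Choose a coherent sheaf $\mathcal J$ on $X$ which extends
$\pi_*\omega_{\tU}$. As $R\pi_*\omega_{\tU}=\mathcal J|_U$, Grothendieck
duality gives
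$$H^1(\tU,\O)=\Ext^1_{\tU}(\omega_{\tU},\omega_{\tU})
=\Ext^{1-n}_U(\mathcal J|_U,\omega_U^\bullet).$$
We compute this group with the residual complex (see
\cite[Chapter~VI]{hartshorne}). It is the cohomology in degree one of a
complex whose term of degree $c$ is
$$\bigoplus_{x\in U,\ \operatorname{codim}x=c}
\Hom_{\O_{X,x}}(\mathcal J_x,I_x),$$
where $I_x$ is the injective hull of $k(x)$. For $c\le2$ this term does not
change when $U$ is replaced by $X$. So
$H^1(\tU,\O)=\Ext^{1-n}_X(\mathcal J,\omega_X^\bullet)$, which is finite
dimensional because $X$ is proper.
\end{proof}

\section{The slope spectral sequence of a smooth model}
We say that $Y$ is \emph{separably dominated} by $X$ if there is a dominant
rational map $X\dashrightarrow Y$ for which $k(X)/k(Y)$ is separable.

\begin{theorem}\label{finite-type}
Let $Y$ be a smooth projective variety of dimension $n$ which is separably
dominated by a proper quasi-$F$-split variety $X$.
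\begin{enumerate}
\item $H^2(Y,W\O_Y)$ is of finite type over $W$, and
$T^{0,2}=T^{n-2,n}=0$.
\item If $\dim X=n$, then $H^n(Y,W\O_Y)$ is of finite type over $W$, and
$T^{0,n}=T^{n-2,2}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and, by Lemma~\ref{normal}, that $X$ is normal.
Let $\psi$ be the rational map. By \eqref{duality} it is enough to prove
that $T^{0,2}=0$ in (1) and that $T^{0,n}=0$ in (2).

(1) Take $\tU$ as in Proposition~\ref{codim2}, and let $U^\circ\subset\tU$
be the big open set on which $\psi$ is defined. Proposition~\ref{open-finite}
applies to $\tU$ with $j=1$, so
\begin{equation}\label{upstairs}
\dim\varprojlim H^1(\tU,B_m)<\infty .
\end{equation}
For a vector bundle on $\tU$, restriction to $U^\circ$ is bijective on $H^0$
and injective on $H^1$. So we have maps
$$H^1(Y,B_m)\xrightarrow{\psi^*}H^1(U^\circ,B_m)\supset H^1(\tU,B_m).$$
Put $a=h^1(Y,\Omega^1)$ and $b=h^0(\tU,\Omega^1)$. Both are finite.

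Let $\partial$ denote the connecting maps of
$0\to B_m\to F^m_*\Omega^1\to G^1_m\to0$. The subspace
$K_m=\partial H^0(Y,G^1_m)$ has codimension at most $a$ in $H^1(Y,B_m)$. If
$s\in H^0(Y,G^1_m)$, then $\psi^*s$ extends from $U^\circ$ to $\tU$. Hence
$\psi^*K_m\subset H^1(\tU,B_m)$. If moreover $\psi^*\partial s=0$, then
$\psi^*s$ comes from $H^0(\tU,\Omega^1)$. The map $s\mapsto\psi^*s$ is
injective by Lemma~\ref{separable}, so such $s$ form a space of dimension
at most $b$. We have shown, for every $m$, that
\begin{itemize}
\item the inverse image of $H^1(\tU,B_m)$ has codimension at most $a$ in
$H^1(Y,B_m)$;
\item the kernel of $\psi^*$ on $H^1(Y,B_m)$ has dimension at most $a+b$.
\end{itemize}

Put $N=\varprojlim H^1(Y,B_m)$, and let $N_m\subset N$ be the inverse image
of $H^1(\tU,B_m)$. The $N_m$ decrease and have codimension at most $a$, so
their intersection $N'$ has codimension at most $a$. Consider the map
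$$\psi^*:N'\to\varprojlim H^1(\tU,B_m).$$
A finite dimensional subspace of its kernel injects into $H^1(Y,B_m)$ for
large $m$, so it has dimension at most $a+b$. Together with \eqref{upstairs}
this shows that $N$ is finite dimensional. By Lemma~\ref{test},
$T^{0,2}=0$.

(2) Let $X^\circ\subset X_\reg$ be a big open set on which $\psi$ is
defined. By Serre duality, and because $\omega_X$ is reflexive,
$$h^n(Y,B_m)=\dim\Hom_Y(B_m,\omega_Y),\qquad
h^n(X,B_m)=\dim\Hom_{X^\circ}(B_m,\omega_{X^\circ}).$$
The map $\psi$ is \'etale on a dense open set, and both $B_m$ and $\omega$
commute with \'etale pull-back. So a non-zero $\lambda:B_m\to\omega_Y$ pulls
back to a non-zero rational homomorphism $B_m\to\omega_{X^\circ}$. We claim
that this homomorphism is regular. On $Y$ the pairing
$$F^m_*\Omega^1\otimes F^m_*\Omega^{n-1}\to\omega_Y,\qquad
\beta\otimes\gamma\mapsto C^m(\beta\wedge\gamma)$$
is perfect, and $B_m$ is a sub-bundle of $F^m_*\Omega^1$. So locally
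$\lambda(\beta)=C^m(\beta\wedge\gamma)$ for some regular $(n-1)$-form
$\gamma$. The pull-back of $\lambda$ is then
$\beta\mapsto C^m(\beta\wedge\psi^*\gamma)$, which proves the claim.

Thus $h^n(Y,B_m)\le h^n(X,B_m)$. The right side is bounded by
Corollary~\ref{top}, and Lemma~\ref{test} gives $T^{0,n}=0$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a proper quasi-$F$-split threefold, with no restriction on its
singularities. Let $Y$ be a smooth projective threefold which is separably
dominated by $X$, for instance one birational to $X$. Then $Y$ is
Hodge-Witt. In particular its slope spectral sequence degenerates at $E_1$.
\end{theorem}

\begin{proof}
For $n=3$ the only domino numbers which can be non-zero are $T^{0,2}$,
$T^{0,3}$, $T^{1,2}$ and $T^{1,3}$. All four vanish by
Theorem~\ref{finite-type}.
\end{proof}

\begin{remark}
Separability cannot be dropped. For $p\equiv3\bmod4$ the Fermat quartic
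surface is a unirational supersingular K3 surface (see \cite{shioda}). Its
product with $\P^1$ is dominated by $\P^3$ and has $T^{0,2}\neq0$.
\end{remark}

\section{Examples in higher dimension}
Theorem~\ref{finite-type} concerns the four corners of the rectangle of
possible dominoes. In this section we show that other dominoes in the rows
$j=2$ and $j=n$ can be non-zero, even for a smooth quasi-$F$-split variety.

Put $q=p^2$ and $e=q-1$, and take variables $x_1,\dots,x_q$. Let
$c_j=x_{j-1}x_j^e$ for $2\le j\le q$. Divide the first $q-4=(p-2)(p+2)$
variables into $p-2$ blocks of $p+2$ variables. Let $\nu_i$ be a monomial in
the $i$-th block in which one variable has exponent $1$ and the others have
exponent $p-1$. It has degree $q$. For a general $\lambda\in k$ put
$$f=x_1^q+\sum_{j=2}^qc_j+\lambda\sum_{i=1}^{p-2}\nu_i .$$
Let $D\subset P=\P^{q-1}$ be the hypersurface $f=0$. It has dimension
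$r=q-2$ and trivial canonical bundle. For $p=2$ we have
$f=x_1^4+x_1x_2^3+x_2x_3^3+x_3x_4^3$. In that case the quasi-$F$-splitting
of the rings defined by $f+t^m$ is studied in \cite[Example~2.11]{ty}.

The proof of the next lemma is an equivariant form of the bound of van der
Geer and Katsura for the height of a Calabi-Yau variety (see \cite{vdgk}).

\begin{lemma}\label{D}
The hypersurface $D$ is smooth and $T^{r-2,2}(D)=T^{0,r}(D)\neq0$.
\end{lemma}

\begin{proof}
Smoothness is an open condition, so it suffices to check it for $\lambda=0$.
The vanishing of $\partial f/\partial x_1,\partial f/\partial x_2,\dots$
then forces $x_2=0$, $x_3=0,\dots,x_q=0$ in turn, and $f=0$ forces $x_1=0$.
The two domino numbers are equal by \eqref{duality}.

Let $\zeta$ be a primitive $e^3$-th root of unity. Multiply
$x_q,x_{q-1},x_{q-2}$ by $\zeta,\zeta^{-e},\zeta^{e^2}$, and fix the other
variables. This preserves $f$. An eigenvector with eigenvalue $\zeta^w$, or
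its Teichm\"uller lift, is said to have weight $w\in\Z/e^3$. The weight of
$H^0(D,\omega_D)$ is $\chi=1-e+e^2$. As $q\chi=1+e^3$, it lies in the
subgroup $\langle p\rangle$ of $(\Z/e^3)^\times$. Let $o$ be the order of
this subgroup.

Let $M=H^r(D,W\O_D)$. Since $H^{r-1}(D,\O_D)=0$, the map $V$ is injective on
$M$. The quotient $M/VM$ is one dimensional, and is generated by the class
of some $y\in M$ of weight $-\chi$. The operators $F$ and $V$ multiply
weights by $p$ and by $p^{-1}$. So the weights of $M/V^{o-1}M$ are the
$-\chi p^{-j}$ with $0\le j\le o-2$. The weight $-p\chi$ of $Fy$ is not
among them. Hence $Fy\in V^{o-1}M$, and so $FM\subset V^{o-1}M$. Thus all
these weights occur in $M/FM$.

Suppose that $T^{0,r}(D)=0$, that is, $d=0$ on $M$. By
\cite[II.1.2]{illusie-raynaud} there is an exact sequence
$$0\to W\O/F\xrightarrow{dV}W\Omega^1/V\to\Omega^1\to0 .$$
The map $dV$ is zero on $H^r(D,W\O/F)=M/FM$. So the connecting map
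$H^{r-1}(D,\Omega^1)\to M/FM$ is onto. It is $p$-linear, so it multiplies
weights by $p$. By Serre duality we conclude that
\begin{equation}\label{weights}
\text{every }\theta\in\langle p\rangle\text{ with }\theta\ne\chi
\text{ is a weight of }H^1(D,\Omega^{r-1}).
\end{equation}

On the other hand, $\Omega^{r-1}=T_D\otimes\omega_D$. The normal bundle
sequence and the Euler sequence show that $H^1(D,\Omega^{r-1})$ is an
extension of a subspace of $H^2(D,\omega_D)$ by a quotient of
$H^0(D,\O_D(q))\otimes H^0(D,\omega_D)$. The space $H^2(D,\omega_D)$ is zero
or has weight $0$. So every non-zero weight $\theta$ satisfies
\begin{equation}\label{monomial}
\theta-\chi\equiv b_0-b_1e+b_2e^2\pmod{e^3},\qquad
b_i\ge0,\quad b_0+b_1+b_2\le e+1,
\end{equation}
for some integers $b_i$.

If $p$ is odd, so that $e\ge8$, take $\theta=q^{4e}\equiv1+4e^2$. Then
$\theta-\chi=e+3e^2$, and $b_0$ is $0$ or $e$. If $b_0=0$, then $b_1=e-1$
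and $b_2\equiv4\bmod e$. If $b_0=e$, then $b_1=0$ and
$b_2\equiv3\bmod e$. In both cases $b_0+b_1+b_2\ge e+3$.

If $p=2$, then $\langle2\rangle=(\Z/27)^\times$ and $\chi=7$. Take
$\theta=20$, so that $b_0-3b_1+9b_2\equiv13\bmod27$. Then $b_0$ is $1$ or
$4$. If $b_0=4$, then $b_1=b_2=0$ and the congruence fails. If $b_0=1$, then
$b_1=2$ and $b_2\equiv2\bmod3$, so that $b_0+b_1+b_2\ge5$.

Thus \eqref{weights} contradicts \eqref{monomial} for every $p$.
\end{proof}

Let $S=k[t,x_1,\dots,x_q]$, with $\deg t=p$ and $\deg x_i=1$. Put $G=t^p+f$
and $P'=\operatorname{Proj}S/(G)$. This is an inseparable cover of $P$ of
degree $p$.

\begin{lemma}\label{cover}
The variety $P'$ is $2$-quasi-$F$-split.
\end{lemma}

\begin{proof}
Let $\xi=tx_1\cdots x_q$. Let $u:S\to S$ be the $p^{-1}$-linear map which
sends $\xi^{p-1}\nu^p$ to $\nu$, for every monomial $\nu$, and sends all
other monomials to $0$. We denote lifts to $W_2(k)[t,x_1,\dots,x_q]$ by a
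tilde, and we let $\varphi$ be the lift of Frobenius which raises each
variable to the power $p$. Lift $G$ with Teichm\"uller coefficients, and put
$$\Delta=(\tilde G^p-\varphi(\tilde G))/p\in S,\qquad
\kappa=(t^p)^{p-1}c_{q-2}\,c_q\prod_i\nu_i^{p+1},\qquad
g=\xi^{q-1}/\kappa .$$
All the exponents in $\kappa$ are at most $q-1$, so $g$ is a monomial. We
first check that
\begin{equation}\label{fedder}
u(G^{p-1}g)=0,\qquad u^2(G^{q-p-1}\Delta g)\in k^\times .
\end{equation}

The exponent of every $x_j$ in $\kappa$ is prime to $p$. So a monomial $\nu$
with $u(\nu g)\ne0$ involves all the $x_j$. But a product of $p-1$ terms of
$G$ involves at most $(p-2)(p+2)+2=q-2$ of them. This proves the first
equation.

The polynomial $G^{q-p-1}\Delta$ has the same degree as $\kappa$. So the
second statement says that $\kappa$ occurs in it. The coefficient of
$\kappa$ is a polynomial in $\lambda$, and we compute its term of degree
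$(p-2)(p+1)$. Regard $G^{q-p-1}\Delta$ as a polynomial in the terms of $G$.
A product of terms which is a scalar multiple of $\kappa$ contains each
$\lambda\nu_i$ at most $p+1$ times. If it contains each exactly $p+1$ times,
then its other factors are $t^p$, taken $p-1$ times, and $c_{q-2}$, $c_q$.
Write $G^{q-p-1}\Delta=(G^p)^{p-2}\cdot G^{p-1}\Delta$. The first factor
must contribute $\prod(\lambda\nu_i)^p$, which has coefficient $(p-2)!$. The
second must contribute $(t^p)^{p-1}c_{q-2}c_q\prod\lambda\nu_i$. No term is
repeated $p$ times here, so the coefficient is that in
$\tilde G^{2p-1}/p$, namely $(2p-1)!/(p\,(p-1)!)$. Both numbers are prime to
$p$. As $\lambda$ is general, \eqref{fedder} follows.

For $w=(a,b)\in W_2(S)$ put
$$\delta(w)=(\tilde a^p+p\tilde b-\varphi(\tilde a))/p .$$
This is well defined in $S/S^p$. It is additive in $w$, because the ghost
component $\tilde a^p+p\tilde b$ is additive. It satisfies
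$\delta([c]^pw)=c^q\delta(w)$, because
$\varphi(\tilde c)^p\equiv\tilde c^{\,q}\bmod p^2$. Now set
$$g_1=-u(G^{q-p-1}\Delta g),\qquad g_2=G^{q-1}g,\qquad
\tau(w)=u(g_1a)+u^2(g_2\delta(w)).$$
By \eqref{fedder}, $u(g_2)=G^{p-1}u(G^{p-1}g)=0$, so $\tau$ is well defined.
It is additive and $\tau([c]^pw)=c\tau(w)$. Also $\tau(1)=u(g_1)\in k^\times$
by \eqref{fedder}.

We have $\delta(Ga,Gb)=\Delta a^p+G^p\delta([a])+Gb$. The last two summands
contribute multiples of $G$ to $\tau(Ga,Gb)$. The first contributes
$$u^2(g_2\Delta a^p)=u\bigl(aG\,u(G^{q-p-1}\Delta g)\bigr)=-u(g_1Ga),$$
which cancels the term $u(g_1Ga)$. So $\tau/\tau(1)$ induces a
quasi-splitting of $S/(G)$.

Finally, $g_1$ and $g_2$ are homogeneous of degrees $(p-1)\deg\xi$ and
$(q-1)\deg\xi$. Hence $\tau$ sends a Witt vector with components of degrees
$ps$ and $qs$ to an element of degree $s$. After inverting any $x_i$ it
therefore preserves the part of degree zero, and so it defines a
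quasi-splitting of $P'$.
\end{proof}

The variety $P'$ is singular. We use an ordinary elliptic curve $E$ to
obtain a smooth variety from it. Let $\mu_p$ act on $P'$ by scaling $t$, and
on $E$ by translation. Put $Z=(P'\times E)/\mu_p$.

\begin{theorem}\label{example}
The variety $Z$ is smooth, projective and $2$-quasi-$F$-split, of dimension
$n=p^2$. It has $T^{n-3,2}(Z)=T^{1,n}(Z)\ne0$. In particular
$H^2(Z,W\Omega^{n-3}_Z)$ and $H^n(Z,W\Omega^1_Z)$ are not of finite type.
\end{theorem}

\begin{proof}
The sheaf $\O_Z$ is a direct summand of $\O_{P'\times E}$, and $E$ is
$F$-split. So $Z$ is $2$-quasi-$F$-split by Lemma~\ref{cover}.

Over $x_i\ne0$, the cover $P'$ is given by $s^p+f_i=0$, where $s=t/x_i^p$
and $f_i=f/x_i^q$. Locally on $E'=E/\mu_p$, the torsor $E$ is given by
$y^p=v$, where $v$ is a unit and $y$ has the same weight as $s$. The form
$dv$ has no zeros, because $E$ is smooth. With $z=s/y$, we see that $Z$ is
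finite over $P\times E'$ and is given locally by
$$vz^p+f_i=0 .$$
The differential of the left side is $z^pdv+df_i$. It has no zeros on $Z$,
since $D$ is smooth. So $Z$ is a smooth projective variety. The projection
$\rho:Z\to P$ is smooth where $z\ne0$, hence separable. On $Z$ we have
$\dlog f_i=\dlog v$, which is regular. Therefore $\rho^*$ maps
$\Omega^r_P(\log D)$ into $\Omega^r_Z$.

Let $\mathcal B\subset\Omega^r_P(\log D)$ be the sheaf of those forms which
lie in $B_m\Omega^r$ at the generic point. Put
$\mathcal E_m=\Omega^r_P(\log D)/\mathcal B$. By Lemma~\ref{separable},
$\rho^*$ gives an injection
$$H^0(P,\mathcal E_m)\to H^0(Z,G^r_m).$$
The Cartier operator takes closed logarithmic forms to logarithmic forms
(see \cite[7.2]{katz}). The residue commutes with $C$ and, up to sign, with
$d$. So the residue maps $\mathcal B$ into $B_m\Omega^{r-1}_D$. It is onto,
because a local section of $B_m\Omega_D^{r-1}$ lifts to some
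$\beta\in B_m\Omega_P^{r-1}$, and then $\dlog f_i\wedge\beta\in\mathcal B$.
Its kernel on $\mathcal B$ is $B_m\Omega^r_P$. We obtain an exact sequence
$$0\to G^r_{m,P}\to\mathcal E_m\to G^{r-1}_{m,D}\to0 .$$
Projective space is ordinary, so $B_m\Omega^r_P$ has no cohomology. Hence
$H^1(P,G^r_m)=H^1(P,\Omega^r)=0$, and
$$h^0(Z,G^r_m)\ge h^0(P,\mathcal E_m)\ge h^0(D,G^{r-1}_m).$$
The right side is unbounded by Lemmas~\ref{D} and~\ref{test}. By
Lemma~\ref{test} again, $T^{r-1,2}(Z)\neq0$. As $r-1=n-3$, the theorem
follows from \eqref{duality}.
\end{proof}

\begin{theorem}\label{sharp}
Let $0\le i\le n-2$ and $2\le j\le n$. The differential
$$d:H^j(Y,W\Omega^i_Y)\to H^j(Y,W\Omega^{i+1}_Y)$$
vanishes for every smooth projective quasi-$F$-split variety $Y$ of
dimension $n$, in every characteristic, if and only if $i=0$ or $i=n-2$.
\end{theorem}

\begin{proof}
The groups $H^j(Y,W\O_Y)$ are of finite type by \cite{nakkajima}. So
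$T^{0,j}=0$ for all $j$, and $T^{n-2,j}=0$ for all $j$ by \eqref{duality}.

Suppose that $1\le i\le n-3$, and take $p=2$. The fourfold $Z$ has
$T^{1,2}\ne0$ and $T^{1,4}\ne0$. Let $Z'$ be the blow-up of $\P^4$ along the
quartic $D$, placed in a coordinate hyperplane. This is the example of Joshi
and Rajan \cite{joshi-rajan}. It is $F$-split, and the blow-up formula of
\cite{gros} gives $T^{1,3}(Z')=T^{0,2}(D)\neq0$.

Let $A=E^{n-4}$, and let $Y$ be $Z$ or $Z'$. Then $Y\times A$ is
quasi-$F$-split. As $A$ is an ordinary abelian variety, each
$H^b(A,W\Omega^a_A)$ with $0\le a,b\le n-4$ is a non-zero free $W$-module
with a basis fixed by $F$. By Ekedahl's K\"unneth formula \cite{ekedahl85},
$H^l(Y,W\Omega^1)$ is therefore a direct summand of
$H^{l+b}(Y\times A,W\Omega^{1+a})$, compatibly with $F$. So
$T^{1,l}(Y)\ne0$ implies $T^{1+a,l+b}(Y\times A)\ne0$, by \eqref{Ftest}.
Every pair $(i,j)$ under consideration has the form $(1+a,l+b)$ with
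$l\in\{2,3,4\}$.
\end{proof}

\begin{remark}
We do not know whether a smooth quasi-$F$-split fourfold can have
$T^{1,2}\neq0$ when $p$ is large.
\end{remark}

\section{Coda: exceptional divisors and Chow groups}
We end with two consequences of Theorem~\ref{main}. The first is a
restriction on the singularities themselves.

\begin{theorem}\label{exceptional}
Let $X$ be a normal proper quasi-$F$-split threefold, and let $\pi:Y\to X$
be a birational morphism with $Y$ smooth and projective. Let $S\subset Y$ be
an exceptional prime divisor and $S'\to S$ a resolution. Then $S'$ is
Hodge-Witt. In particular $S$ is not birational to a supersingular K3
surface or to a supersingular abelian surface.
\end{theorem}

\begin{proof}
Let $I$ be the ideal of $S$ and $J=\pi_*I$ the ideal of $\pi(S)$. The sheaf
$R^1\pi_*W_mI$ has support of dimension at most one, and $R^2\pi_*W_mI$ has
finite support. Also $\dim\pi(S)\le1$. So the Leray spectral sequence gives
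a surjection
$$H^3(X,W_m\O_X)=H^3(X,W_mJ)\to H^3(Y,W_mI).$$
These modules have finite length, so the map stays surjective in the limit.
The module $H^3(X,W\O_X)$ is of finite type (see \cite{nakkajima} and
\cite[Theorem~2.7]{yobuko23}). Hence so is $H^3(Y,WI)$. The exact sequence
$$H^2(Y,W\O_Y)\to H^2(S,W\O_S)\to H^3(Y,WI)$$
and Theorem~\ref{main} now show that $H^2(S,W\O_S)$ is of finite type.

The same count of supports, applied to $S'\to S$, shows that $H^2(S,W\O_S)$
maps onto $H^2(S',W\O_{S'})$. So $T^{0,2}(S')=0$, and a surface has no other
domino. The last assertion holds because $T^{0,2}\neq0$ for every smooth
projective model of the surfaces named (see \cite[II.7]{illusie}).
\end{proof}

A $p$-primary torsion group is of finite cotype if its Pontryagin dual is a
finitely generated $\Z_p$-module. Using the work of Gros and Suwa, Joshi
proved that the $p$-primary torsion of $\operatorname{CH}^2(Y)$ has this
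property when $Y$ is a smooth projective threefold with $H^3(Y,W\O_Y)$ of
finite type (see \cite[Theorem~11.4]{joshi}). Theorem~\ref{main} therefore
gives the following.

\begin{corollary}
Let $Y$ be a smooth projective threefold which is separably dominated by a
proper quasi-$F$-split threefold. Then the $p$-primary torsion subgroup of
$\operatorname{CH}^2(Y)$ is of finite cotype.
\end{corollary}

\end{document}
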